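\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Psip}{\bar{\Psi}}
\newcommand{\Psim}{\bar{\Psi}^*}

\begin{document}

\title[Heat kernel and integrable operators]{On the heat kernel and integrable Schr\"odinger operators in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend to every dimension Iliev's formula for Hadamard's coefficients of a Schr\"odinger operator on the line. For an arbitrary smooth potential we express the coefficients through the product of the wave function and its adjoint. We then determine when the formula keeps the finite bilinear form that it has in one variable. For analytic potentials, the coefficients are algebraic expressions in functions of one point exactly when the wave function can be chosen rational in the spectral variable. The bilinear form holds for all completely integrable operators whose integrals have constant leading terms, with the Jacobian of these terms in place of $x-y$. For inverse square potentials on real hyperplane arrangements it is equivalent to complete integrability.
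\end{abstract}

\maketitle

\section{Introduction and examples}

Let $\Omega$ be a ball in $\R^d$ and let
\begin{equation}
L=\Delta+u(x)
\end{equation}
be a Schr\"odinger operator with a smooth, possibly complex, potential on $\Omega$. For small times the fundamental solution of $\pd_tf=Lf$ is described by the series
\begin{equation}
H(x,y,t)=\frac{e^{-|x-y|^2/4t}}{(4\pi t)^{d/2}}\sum_{n=0}^\infty H_n(x,y)t^n .
\end{equation}
Hadamard's coefficients $H_n$ \cite{Had} are the smooth solutions of
\begin{equation}\label{transport}
H_0=1,\qquad \big(n+(x-y)\cdot\nabla_x\big)H_n=LH_{n-1},
\end{equation}
so that
\begin{equation}\label{integral}
H_n(x,y)=\int_0^1\theta^{n-1}(LH_{n-1})(y+\theta(x-y),y)\,d\theta .
\end{equation}

When $d=1$, the values $H_n(x,x)$ generate the Korteweg--de Vries (KdV) hierarchy \cite{McKvM}. Iliev \cite[Theorem 3.1]{I1} used the hierarchy to carry out all the integrations in \eqref{integral}. He proved that
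\begin{equation}\label{iliev}
H_n(x,y)=(-1)^n\sum_{m=0}^{n-1}\frac{2^{n-m}(n-m)_{2m}}{m!}\,
\frac{W_{n-m}(x,y)}{(x-y)^{n+m}},
\end{equation}
where $(a)_m$ is the Pochhammer symbol and $W_j$ is given by the KdV $\tau$-function:
\[
\sum_{j\ge0}W_j(x,y)z^{-j}=\frac{\tau(x,s-[z^{-1}])\,\tau(y,s+[z^{-1}])}{\tau(x,s)\,\tau(y,s)} .
\]
Later he treated ordinary differential operators of any order \cite{I2}. For general potentials in dimension $d\ge2$ there are formulas for the values and the Taylor coefficients of $H_n$ on the diagonal \cite{ASch,HP,GR}. Finite expressions off the diagonal are known for special families, such as the locus potentials \cite{CFV} and certain homogeneous potentials in the plane \cite{BCE}.

In this paper we prove that for every $d$ and every smooth $u$
\begin{equation}\label{intro}
H_n(x,y)=\sum_{m=0}^{n-1}\frac{(-1)^m2^{n-m}}{m!}\,
\big(\Delta_k^mW_{n-m}\big)(x,y,k)\Big|_{k=y-x},
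\end{equation}
where the $W_j$ are the coefficients of the product of a wave function and its adjoint, and $k\in\R^d$ is the spectral variable. For $d=1$ this is \eqref{iliev}.

The strength of \eqref{iliev} is that it separates the two points. Let us call $F(x,y)$ \emph{bilinear} if
\begin{equation}\label{bilinear}
q(x-y)F(x,y)=\sum_{i=1}^ra_i(x)b_i(y)
\end{equation}
for some nonzero polynomial $q$ and finitely many functions $a_i,b_i$. On the line every $H_n$ is bilinear, with $q=(x-y)^{2n-1}$. We show that the reason is complete integrability, which is automatic when $d=1$. For a completely integrable operator in any dimension, $H_n$ is bilinear with $q=J^{2n-1}$, where $J$ is the Jacobian of the principal symbols of the integrals. This covers the Calogero--Moser operators with arbitrary coupling constants, including the elliptic ones.

We also prove that \eqref{intro} misses no closed formula. Suppose that $u$ is analytic and that $H_1,\dots,H_N$ can be written algebraically, in any way, through functions of $x$ alone and functions of $y$ alone. Then the first $N$ coefficients of the wave function can be chosen rational in $k$, and \eqref{intro} is such an expression. If $H_1$ has no expression of this kind, then no $H_n$ with $n\ge1$ has one.

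It is natural to ask whether bilinearity of all the $H_n$ is equivalent to complete integrability. We prove this for inverse square potentials on real hyperplane arrangements. For unrestricted potentials it is false (Remark~\ref{counter}).

The first three coefficients already show the role of integrability. Take $u=\sum_\alpha v_\alpha(\alpha\cdot x)$, a finite sum, and let $V_\alpha'=v_\alpha$ and $r_\alpha=\alpha\cdot(x-y)$. From \eqref{integral} we get
\begin{gather*}
H_1=\sum_\alpha h_\alpha,\qquad
h_\alpha=\frac{V_\alpha(\alpha\cdot x)-V_\alpha(\alpha\cdot y)}{r_\alpha},\\
H_2=\frac{H_1^2}{2}+\sum_\alpha(\alpha\cdot\alpha)\,
\frac{v_\alpha(\alpha\cdot x)+v_\alpha(\alpha\cdot y)-2h_\alpha}{r_\alpha^2}.
\end{gather*}
Both are bilinear. The third coefficient is a bilinear function plus
\begin{equation}\label{H3}
\sum_{\alpha\ne\beta}\frac{\alpha\cdot\beta}{r_\alpha r_\beta}\int_0^1v_\alpha v_\beta\,d\theta ,
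\end{equation}
with the integrals taken along the segment from $y$ to $x$. Consider three particles on a line, so that $u=v_1+v_2+v_3$ with $v_i=v(a_i)$ and $(a_1,a_2,a_3)=(x_2-x_3,\,x_3-x_1,\,x_1-x_2)$. Then \eqref{H3} equals
\[
-\frac{2}{r_1r_2r_3}\int_y^x\big(v_1v_2\,da_3+v_2v_3\,da_1+v_3v_1\,da_2\big).
\]
This form is closed precisely when $\det(1,v(a_i),v'(a_i))_{i=1,2,3}=0$ for $a_1+a_2+a_3=0$. For $v=c\wp$ that is the addition theorem for the Weierstrass function, and so $H_3$ is bilinear. The addition theorem does here what the KdV equation does on the line.

In Section 2 we set up the wave function and its adjoint. Section 3 contains the proof of \eqref{intro} and its form for integrable operators. In Section 4 we determine when the coefficients can be computed in finite terms, and Section 5 deals with inverse square potentials.

\section{Wave functions and Sato theory in several variables}

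We adapt the dressing formalism of Sato theory \cite{Dickey} to the classical series of geometrical optics \cite{Lax}. Let $\Gamma\subset\R^d\setminus\{0\}$ be an open cone and write $k^2=k\cdot k$. A \emph{symbol} is a formal series $F=\sum_{j\ge j_0}F_j(x,k)$, where $F_j$ is smooth on $\Omega\times\Gamma$ and homogeneous of degree $-j$ in $k$. Symbols define formal pseudo-differential operators by $F(x,\pd)e^{k\cdot x}=F(x,k)e^{k\cdot x}$, and these are multiplied by the Leibniz rule.

A \emph{wave function} is a formal solution of $L\Psi=k^2\Psi$ of the form
\begin{equation}
\Psi=\Psip(x,k)e^{k\cdot x},\qquad \Psip=\sum_{j\ge0}\psi_j(x,k),\qquad\psi_0=1,
\end{equation}
where $\Psip$ is a symbol. Thus
\begin{equation}\label{wave}
2k\cdot\nabla_x\psi_j+L\psi_{j-1}=0,\qquad j\ge1 .
\end{equation}
If $x_0$ is the center of $\Omega$, one solution of \eqref{wave} is
\[
\psi_j(x,k)=-\frac12\int_{-k\cdot(x-x_0)/k^2}^0(L\psi_{j-1})(x+sk,k)\,ds .
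\]
So wave functions exist for $\Gamma=\R^d\setminus\{0\}$, and any solution $\psi_1,\dots,\psi_N$ of the first $N$ equations can be completed to a wave function.

The operator $S=\Psip(x,\pd)$ satisfies $L=S\Delta S^{-1}$. With $S^*$ its formal adjoint, the \emph{adjoint wave function} is
\begin{equation}
\Psi^*=(S^*)^{-1}e^{-k\cdot x}=\Psim(x,k)e^{-k\cdot x},\qquad \Psim=\sum_{j\ge0}\psi_j^*(x,k).
\end{equation}
It also solves $L\Psi^*=k^2\Psi^*$. The operator $S^{-1}$ is obtained from $\Psim$ by writing the functions of $x$ to the right of $\pd$. Moving all functions of $x$ to the right in $SS^{-1}=1$ gives the bilinear identity
\begin{equation}\label{bilid}
\sum_{\gamma}\frac{(-1)^{|\gamma|}}{\gamma!}\,\pd_k^\gamma\Big(\pd_x^\gamma\Psip(x,k)\,\Psim(x,k)\Big)=1,
\end{equation}
where $\gamma$ runs over all multi-indices. It determines $\Psim$ without any integration: $\psi_0^*=1$, and $\psi_n^*+\psi_n$ is a polynomial in the derivatives of $\psi_1,\dots,\psi_{n-1}$.

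Finally, we put
\begin{equation}
W_n(x,y,k)=\sum_{j=0}^n\psi_j(x,k)\,\psi_{n-j}^*(y,k).
\end{equation}
For $d=1$ we may take the wave function of the KdV hierarchy. Then $W_n(x,y,k)=W_n(x,y)k^{-n}$, with $W_n(x,y)$ as in \eqref{iliev}.

\section{Explicit formulas for Hadamard's coefficients}

Our first result holds for every smooth potential and every choice of the wave function.

\begin{Theorem}\label{main}
For $n\ge1$ and $x,y\in\Omega$ with $y-x\in\Gamma$,
\begin{equation}\label{formula}
H_n(x,y)=\sum_{m=0}^{n-1}\frac{(-1)^m2^{n-m}}{m!}\,\big(\Delta_k^mW_{n-m}\big)(x,y,y-x).
\end{equation}
\end{Theorem}

\begin{proof}
Fix $y$ and translate so that $y=0$. Let $g=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. For a symbol $F$ put
\[
\cE F=\Big(e^{-\Delta_k/4t}F\Big)\Big|_{k=-x/2t}.
\]
By homogeneity this is a formal Laurent series in $t$. Up to a constant factor, $g\,\cE F$ is the stationary phase expansion of $\int Fe^{k\cdot x+tk^2}dk$. For $F=\Psip(x,k)\Psim(0,k)$ we have $\cE F=\sum_{n\geq 0} G_n(x)t^n$, where $G_0=1$ and $G_n$ is the right-hand side of \eqref{formula}.

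We first show that the $G_n$ satisfy \eqref{transport}. We have
\[
e^{-\Delta_k/4t}\,k=\Big(k-\frac{\nabla_k}{2t}\Big)e^{-\Delta_k/4t},\qquad
\Big(k-\frac{\nabla_k}{2t}\Big)^2=k^2-\frac d{2t}-\frac{k\cdot\nabla_k}{t}+\frac{\Delta_k}{4t^2}.
\]
The chain rule therefore gives, for any symbol $F$,
\[
\nabla_x(g\,\cE F)=g\,\cE\big((\nabla_x+k)F\big),\qquad \pd_t(g\,\cE F)=g\,\cE(k^2F).
\]
Hence $(L-\pd_t)(g\,\cE F)=g\,\cE\big((L+2k\cdot\nabla_x)F\big)$. For our $F$ this vanishes by \eqref{wave}, which proves \eqref{transport} for the $G_n$.

Suppose now that $G_j=H_j$ for $j<n$. By \eqref{transport}, the difference $h=G_n-H_n$ is homogeneous of degree $-n$ in $x$. We must show that $h=0$.

Replace $(x,t)$ by $(\eps x,\eps^2t)$ in $\sum G_jt^j$ and in $\sum H_jt^j$, and expand the coefficient of each $t^j$ as $\eps\to0+$. Let $\Phi_w$ and $P_w$ be the resulting coefficients of $\eps^w$. With $F_{j\gamma}(k)=\pd_x^\gamma W_j(0,0,k)$, Taylor's formula gives
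\[
\Phi_w=\sum_{j+|\gamma|=w}\frac{x^\gamma}{\gamma!}\,\cE F_{j\gamma},\qquad
P_w=\sum_{2j+|\gamma|=w}\frac{x^\gamma}{\gamma!}\,t^j\,\pd_x^\gamma H_j(0,0).
\]
Substitute $x=-2tk$. Both expressions become Laurent series in $1/t$, and we can apply $e^{\Delta_k/4t}$ to them. The components of $T=2tk+\nabla_k$ commute, and $e^{\Delta_k/4t}(2tk)=Te^{\Delta_k/4t}$. We obtain
\begin{equation}\label{two}
\begin{split}
e^{\Delta_k/4t}\Phi_w&=\sum_{j+|\gamma|=w}\frac{(-T)^\gamma}{\gamma!}F_{j\gamma},\\
e^{\Delta_k/4t}P_w&=\sum_{2j+|\gamma|=w}\frac{(-T)^\gamma}{\gamma!}\,t^j\,\pd_x^\gamma H_j(0,0).
\end{split}
\end{equation}
These are polynomials in $t$. For $w=n$ both have zero constant term, the first by \eqref{bilid} and the second because $H_0=1$.

On the other hand, $\Phi_n-P_n=\sum_{j\ge n}t^jh_j(x)$, where $h_j$ is homogeneous of degree $n-2j$ and $h_n=h$. At $x=-2tk$ this equals $h(-2k)+O(1/t)$, and $e^{\Delta_k/4t}$ does not change its constant term. Thus $h=0$.
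\end{proof}

The two corollaries in \cite{I1} concern the symmetry of the coefficients and their diagonal values. In dimension $d$ we have the following, where $\langle\,\cdot\,\rangle$ is the mean over the sphere $k^2=1$.

\begin{Corollary}\label{diag}
The coefficients are symmetric, $H_n(x,y)=H_n(y,x)$. If $\Gamma=\R^d\setminus\{0\}$, then
\begin{equation}
\Big(1-\frac d2\Big)_nH_n(x,x)=\big\langle W_{2n}(x,x,\cdot)\big\rangle .
\end{equation}
\end{Corollary}

\begin{proof}
The series $\Psi^*(x,-k)$ is a wave function with adjoint $\Psi(x,-k)$. Using it in \eqref{formula} replaces $W_j(x,y,k)$ by $W_j(y,x,-k)$, and the symmetry follows.

For the second claim, note that the two sums in \eqref{two} are equal. When $w=2n$, the coefficient of $t^l$ in them is homogeneous of degree $2l-2n$ in $k$. Define a linear functional by $\Lambda(t^lf)=\mu_l\langle f\rangle$, where $\mu_0=1$ and $\mu_{l+1}=(n-l-d/2)\mu_l$. If $f$ is homogeneous of degree $2l-2n+1$, the divergence theorem gives $\langle\pd_{k_i}f\rangle=(2l-2n+d)\langle k_if\rangle$. So $\Lambda(T_i\,t^lf)=0$, and $\Lambda$ kills all terms of \eqref{two} with $\gamma\ne0$. What remains is $\langle W_{2n}(0,0,\cdot)\rangle=\mu_nH_n(0,0)$.
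\end{proof}

We call $L$ \emph{completely integrable} if there are pairwise commuting differential operators $L_1=L,L_2,\dots,L_d$ of the form
\[
L_i=P_i(\pd)+(\text{terms of order at most }m_i-2),
\]
where $P_i$ is a polynomial of degree $m_i$ and the leading forms $p_i$ of the $P_i$ are algebraically independent. Then $J(k)=\det(\pd p_i/\pd k_l)$ is not identically zero.

The Calogero--Moser operators of root systems, with rational, trigonometric or elliptic potentials, are of this kind \cite{OP,Ch}. For them the $p_i$ are the basic invariants of the Weyl group, and $J$ is a multiple of $\prod_{\alpha>0}\alpha\cdot k$. For $d=1$ every operator is completely integrable, with $J=2k$.

\begin{Theorem}\label{integrable}
If $L$ is completely integrable, it has a wave function on $\{J\ne0\}$ such that $J^j\psi_j$ and $J^j\psi_j^*$ are polynomials in $k$ for all $j$. Each $\psi_j$ is the primitive of an explicit closed one-form. Consequently, for every $n\ge1$, formula \eqref{formula} takes the form
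\[
H_n(x,y)=\frac{1}{J(x-y)^{2n-1}}\sum_{i=1}^{r_n}a_{ni}(x)\,b_{ni}(y).
\]
\end{Theorem}

\begin{proof}
The operators $M_i=e^{-k\cdot x}(L_i-P_i(k))e^{k\cdot x}$ commute, are polynomial in $k$, and have the form
\[
M_i=X_i+(\text{terms of degree at most }m_i-2\text{ in }k),\qquad X_i=\nabla p_i(k)\cdot\nabla_x .
\]
We solve $M_i\Psip=0$ for all $i$ at once, in the usual WKB manner.

Suppose that $\psi_0,\dots,\psi_{j-1}$ have the stated form, and that each $R_i=M_i(\psi_0+\dots+\psi_{j-1})$ has degree at most $m_i-1-j$ in $k$. This is true for $j=1$. Let $\rho_i$ be the part of $R_i$ of degree $m_i-1-j$. The leading terms of $M_iR_l=M_lR_i$ give $X_i\rho_l=X_l\rho_i$.

Where $J\ne0$, the $X_i$ form a basis of constant vector fields. So the one-form $\omega_j$ in $x$ defined by $\omega_j(X_i)=-\rho_i$ is closed. By Cramer's rule, $J^j\omega_j$ is polynomial in $k$. The function $\psi_j=\int_{x_0}^x\omega_j$ completes the induction.

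By \eqref{bilid} and induction, $J^j\psi_j^*$ is polynomial in $k$ as well. Hence $J^{n+m}\Delta_k^mW_{n-m}$ is a polynomial in $k$ whose coefficients are finite sums of products $a(x)b(y)$. Since $m\le n-1$ in \eqref{formula}, the last claim follows.
\end{proof}

\section{Formulas in finite terms}

In this section $u$ is holomorphic in a ball $B\subset\C^d$ with real center. By \eqref{integral}, the $H_n$ are holomorphic on $B\times B$. Let $\cO$ be the ring of holomorphic functions on $B$ and $\K$ its field of fractions. Let $\F$ be the field generated by all functions $a(x)$ and $b(y)$ with $a,b\in\K$. A function that is algebraic over $\F$ is one that can be written algebraically through finitely many functions of one point.

\begin{Theorem}\label{finite}
Let $N\ge1$.
\begin{enumerate}
\item[(a)] The coefficients $H_1,\dots,H_N$ are algebraic over $\F$ if and only if the first $N$ equations \eqref{wave} have solutions $\psi_j\in\K(k)$, homogeneous of degree $-j$. In that case they belong to $\F$.
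\item[(b)] They are bilinear if and only if there are such solutions in $\cO\otimes\C(k)$.
\item[(c)] If $H_n$ is algebraic over $\F$ for one $n\ge1$, then $H_1\in\F$.
\end{enumerate}
\end{Theorem}

The proof uses a standard fact of differential algebra, cf.\ \cite[Chapter 1]{vdPS}.

\begin{Lemma}\label{descent}
Let $D$ be a derivation of a field of characteristic zero, $C$ its field of constants, and $K$ a subfield stable under $D$. If $f\in K$ has a primitive that is algebraic over $K(C)$, then it has a primitive in $K$.
\end{Lemma}

\begin{proof}
Taking the normalized trace, we get $z\in K(C)$ with $Dz=f$. Let $C_0=K\cap C$. The ring $K\otimes_{C_0}C$ has no proper nonzero differential ideal. Indeed, in a nonzero one take a shortest nonzero element $\sum a_i\otimes c_i$, with $a_1=1$. Its derivative is shorter, hence zero, so the element lies in $C$ and is invertible. In particular $K\otimes_{C_0}C=K[C]$.

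The elements $b\in K[C]$ with $bz\in K[C]$ form a nonzero differential ideal, because $(Db)z=D(bz)-bf$. So $z\in K\otimes_{C_0}C$. Now apply a $C_0$-linear projection of $C$ onto $C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Rational solutions $\psi_1,\dots,\psi_N$ can be completed to a wave function on a small real ball and a small cone where they are regular. So the ``if'' parts of (a) and (b), and the last sentence of (a), follow from \eqref{bilid}, \eqref{formula} and analytic continuation.

For the rest, put $k=y-x$ and $K=\K(k)$, where $\K$ now consists of functions of $x$. In the coordinates $(x,k)$,
\[
E:=(x-y)\cdot\nabla_x=k\cdot\nabla_k-X,\qquad X=k\cdot\nabla_x .
\]
Let $\rho=x_1-y_1$ and $D=\rho^{-1}E$, so that $D\rho=1$. Extend $D$ to an algebraic closure of the field of meromorphic functions on $B\times B$, and let $C$ be its field of constants. Then $C$ is algebraically closed. It contains all functions of $y$, so $\F\subset K(C)$.

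(a) Suppose that $\psi_1,\dots,\psi_{n-1}\in K$ have been found and that $H_n$ is algebraic over $K(C)$. Complete them to a wave function with next coefficient $\tilde\psi_n$. By \eqref{bilid} and \eqref{formula},
\[
I:=\tilde\psi_n(x,k)-\tilde\psi_n(y,k)=2^{-n}H_n+(\text{an element of }\F).
\]
So $I$ is algebraic over $K(C)$, and by \eqref{wave}
\begin{equation}\label{eqI}
(n+E)I=f,\qquad f:=\tfrac12L\psi_{n-1}\in K .
\end{equation}
This equation reads $D(\rho^nI)=\rho^{n-1}f$. By Lemma \ref{descent} it has a solution in $K$, which we again call $I$.

Expand this solution at $k=\infty$ as $I=\sum_{j\le j_1}I_j$, with $I_j\in K$ homogeneous of degree $j$ in $k$. Since $f$ has degree $1-n$, equation \eqref{eqI} gives
\[
f=I_{1-n}-XI_{-n},\qquad XI_{j-1}=(n+j)I_j\quad(j>1-n).
\]
Thus a power of $X$ kills $I_{1-n}$. Let $\vartheta=k\cdot x/k^2$, so that $X\vartheta=1$, and define the finite sum
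\begin{equation}\label{psin}
\psi_n=I_{-n}-\sum_{i\ge0}\frac{(-1)^i\vartheta^{i+1}}{(i+1)!}\,X^iI_{1-n}.
\end{equation}
It lies in $K$, is homogeneous of degree $-n$, and satisfies $X\psi_n=-f$. This is \eqref{wave} for $j=n$.

(b) In the same induction the function $I$ is now bilinear, say $I=\sum a_i(x)b_i(y)/q(x-y)$, and we may take $a_i,b_i\in\cO$. Choose a basis containing $1$ of the span of $1$ and the $b_i$ over $\C(y)$. It stays independent over $K$, as one sees by fixing $x$, and its elements are killed by $E$. So the coefficient of $1$ in $I$ solves \eqref{eqI}. That coefficient is $\sum a_i(x)\beta_i(y)/q(x-y)$ with $\beta_i\in\C(y)$. The homogeneous terms of $\beta_i(x+k)$ at $k=\infty$ are polynomial in $x$. Hence all $I_j$, and so \eqref{psin}, lie in $\cO\otimes\C(k)$.

(c) By the proof of (a) it is enough to show that $H_1\in K(C)$. Put $h_{j,\gamma}=\rho^{j+|\gamma|}\pd_x^\gamma H_j$, and let $e_i$ be the unit multi-indices. Differentiating \eqref{transport} gives
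\begin{equation}\label{system}
Dh_{j,\gamma}=\rho^{-2}\sum_{i=1}^dh_{j-1,\gamma+2e_i}
+\sum_{\beta\le\gamma}\binom\gamma\beta\rho^{|\beta|}(\pd^\beta u)\,h_{j-1,\gamma-\beta}.
\end{equation}
For $j\le n$ and $|\gamma|\le2(n-j)$ this is a finite linear system over $K(C)$. The field generated by our solution has no new constants, so it lies in a Picard--Vessiot extension of $K(C)$.

Suppose that $H_1\notin K(C)$. By the Galois correspondence \cite[Chapter 1]{vdPS}, some differential automorphism $\sigma$ over $K(C)$ moves $h_{1,0}$. Let $\delta=\sigma-1$. Since $Dh_{1,0}=u$, the element $c=\delta h_{1,0}$ is a nonzero constant. By \eqref{system} and induction on $j$, every $\delta^jh_{j,\gamma}$ is a constant.

We claim that $\delta^jh_{j,0}=c^j$. If this holds for $j-1$, then \eqref{system} gives $D\delta^{j-1}h_{j,0}=c'\rho^{-2}+c^{j-1}u$ with $c'\in C$. So
\[
\delta^{j-1}h_{j,0}=-c'/\rho+c^{j-1}h_{1,0}+\text{constant},
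\]
and applying $\delta$ proves the claim. It follows that $\sigma^lh_{n,0}$ is a polynomial of degree $n$ in $l$. Thus $h_{n,0}$ has infinitely many conjugates, and $H_n$ is transcendental over $K(C)$. This is a contradiction.
\end{proof}

For the first coefficient, the condition in (b) can be solved completely.

\begin{Corollary}
The coefficient $H_1$ is bilinear if and only if $u$ is a finite sum of terms $p(x)\,v(\alpha\cdot x)$, with $p$ a polynomial, $\alpha\in\C^d\setminus\{0\}$ and $v$ a holomorphic function of one variable.
\end{Corollary}

\begin{proof}
For such $u$, integrate by parts in \eqref{integral}. Conversely, Theorem \ref{finite}(b) gives $k\cdot\nabla_xA=Q(k)u$ with $A\in\cO[k]$ and $Q\ne0$ a homogeneous polynomial. Substitute $k=\omega\pd$, where $\omega$ is a constant skew-symmetric matrix. The left side vanishes, so $Q(\omega\pd)u=0$.

If $\xi\ne0$ is a common zero of the polynomials $Q(\omega\xi)$, then $Q$ vanishes on $\xi^\perp$. So the common zeros lie on finitely many lines $\C\alpha$. Let $\mathfrak p_\alpha$ be the ideals of these lines. By primary decomposition, $u$ is killed by $\bigcap_\alpha\mathfrak p_\alpha^l$ for some $l$. Since $B$ is convex, $\cO$ is an injective $\C[\pd]$-module by the theorem of Ehrenpreis and Palamodov \cite{Pal}. Hence $u=\sum u_\alpha$ with $\mathfrak p_\alpha^lu_\alpha=0$. Each $u_\alpha$ is polynomial of degree less than $l$ along the level sets of $\alpha\cdot x$, and so has the required form.
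\end{proof}

\begin{Example}
Let $d=2$ and $u=e^{x_2}/x_1$. We show that no $H_n$ with $n\ge1$ is algebraic over $\F$. Otherwise, by Theorem \ref{finite}, we could take $\psi_1\in\K(k)$. Expand $-2\psi_1(x,(1,\kappa))=\sum_{j\ge j_0}\phi_j\kappa^j$. Then $\pd_1\phi_j+\pd_2\phi_{j-1}=\delta_{j0}u$. It follows that $\phi_j=A_j+B_j\log x_1$, with $A_j,B_j$ polynomial in $x_1$ and $\sum B_j\kappa^j=e^{x_2-\kappa x_1}$.

The series $\sum\phi_j\kappa^j$ is rational over any field containing its coefficients. Take the field generated by $x_1$, $\log x_1$ and the functions of $x_2$. Differentiating with respect to the transcendental element $\log x_1$ shows that $e^{x_2-\kappa x_1}$ is rational in $\kappa$, which is false.
\end{Example}

\section{Inverse square potentials}

Let $\cA$ be a finite set of pairwise non-proportional unit vectors in $\R^d$, and let
\begin{equation}\label{CM}
u(x)=-\sum_{\alpha\in\cA}\frac{c_\alpha}{(\alpha\cdot x)^2},\qquad c_\alpha\in\C\setminus\{0\}.
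\end{equation}
We take $\Omega$ inside a chamber of the arrangement and write $s_\alpha$ for the reflection in $\alpha\cdot x=0$. In this class Theorem \ref{integrable} has a converse.

\begin{Theorem}\label{converse}
For the potential \eqref{CM} the following are equivalent.
\begin{enumerate}
\item[(i)] $L$ is completely integrable.
\item[(ii)] Every $H_n$ is bilinear.
\item[(iii)] Every $H_n$ is rational, with poles only on the hyperplanes $\alpha\cdot x=0$ and $\alpha\cdot y=0$.
\item[(iv)] For each $\alpha\in\cA$, either $u\circ s_\alpha=u$, or $c_\alpha=m(m+1)$ with $m$ a positive integer and $u-u\circ s_\alpha$ is divisible by $(\alpha\cdot x)^{2m+1}$.
\end{enumerate}
\end{Theorem}

The second alternative in (iv) is the locus condition of \cite{DG,CFV}. The first was derived from the existence of commuting operators by Taniguchi \cite{Tan}, for non-integer multiplicities. The implication (iv)$\Rightarrow$(i) is due to Berest and Chalykh \cite{BC}. What is new is the equivalence with (ii) and (iii).

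\begin{proof}
(i)$\Rightarrow$(ii) is Theorem \ref{integrable}.

(ii)$\Rightarrow$(iii). Suppose that $H_{n-1}$ is as in (iii). Partial fractions in \eqref{integral} give
\[
H_n=R+\sum_\alpha b_\alpha\log\frac{\alpha\cdot x}{\alpha\cdot y},
\]
with $R$ and $b_\alpha$ rational in $(x,y)$. The logarithms are linearly independent over the rational functions, modulo rational functions. Since $H_n$ is symmetric and homogeneous of degree $-2n$, each $b_\alpha$ is antisymmetric and homogeneous of degree $-2n$. By \eqref{transport}, $b_\alpha$ is also homogeneous of degree $-n$ in $x-y$ for fixed $y$.

In \eqref{bilinear} for $H_n$ we may take the $a_i$ of the form $q(x-y_i)H_n(x,y_i)$, with generic points $y_i$. Continuing the identity in $x$ around $\alpha\cdot x=0$ shows that $q(x-y)b_\alpha$ is a finite sum of products as well. Being rational, it has a denominator of the form $a(x)b(y)$.

For generic $y$ the poles of $b_\alpha$ in $x$ form a cone with vertex $y$. So $b_\alpha$ has no polar component $a(x)=0$, and by antisymmetry it has none of the form $b(y)=0$. Hence $q(x-y)b_\alpha$ is a polynomial. For fixed $x-y$, the function $b_\alpha$ is then polynomial in $y$ and homogeneous of degree $-n$ in $y$. Therefore $b_\alpha=0$.

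So $H_n$ is rational and the integrand in \eqref{integral} has no residues. The path may thus be deformed around its poles, which shows that $H_n$ is regular when $x$ and $y$ lie off the hyperplanes.

(iii)$\Rightarrow$(iv). Suppose that $u\circ s_\alpha\ne u$. Choose orthonormal coordinates with $\alpha\cdot x=x_1$ and write $c=c_\alpha$. Let $x_1^{2p-1}$, $p\ge1$, be the lowest odd power in the expansion of $u$ in $x_1$. Choose a point $x_0$ on $x_1=0$, off the other hyperplanes, where its coefficient $a$ is nonzero. The potentials $u_\eps(x)=\eps^2u(x_0+\eps x)$ and $u_\eps\circ s_\alpha$ both equal $-c/x_1^2$ at $\eps=0$, and
\[
u_\eps-u_\eps\circ s_\alpha=2a\,\eps^{2p+1}x_1^{2p-1}+O(\eps^{2p+2}).
\]
Their Hadamard coefficients are rational in $(\eps,x,y)$ and regular at $\eps=0$. By \eqref{integral} they differ by $2a\eps^{2p+1}\dot H_n+O(\eps^{2p+2})$. Here $\dot H_n$ is the derivative at $\mu=0$ of the coefficient for the operator
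\[
\pd_s^2-c/s^2+\mu s^{2p-1}
\]
on the line. So every $\dot H_n$ is rational. At $\mu=0$, equation \eqref{transport} gives
\begin{equation}\label{bessel}
H_n(s,s')=\frac{\prod_{j=0}^{n-1}\big(j(j+1)-c\big)}{n!\,(ss')^n}.
\end{equation}

Take a wave function on the line that is holomorphic in $\mu$, and let a dot denote $\pd_\mu$ at $\mu=0$. For fixed $y$, formula \eqref{iliev} is triangular in the $\psi_j$, with rational coefficients. So at $\mu=0$ all $\psi_j$, $\dot\psi_j$ and $\psi_j^*$ are rational in $s$. The equations for $\Psi$ and $\Psi^*$ give
\[
\pd_s\big(\Psi^*\pd_s\dot\Psi-\dot\Psi\,\pd_s\Psi^*\big)=-s^{2p-1}\Psi\Psi^* .
\]
The exponentials cancel, so the right side has no residue at $s=0$. By Corollary \ref{diag}, the coefficient of $k^{-2p}$ in $\Psi\Psi^*$ is $(1/2)_pH_p(s,s)$. In view of \eqref{bessel}, we get $c=m(m+1)$ for some $m<p$. As $c\ne0$ we have $m\ge1$, and $2p-1\ge2m+1$ gives (iv).

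(iv)$\Rightarrow$(i). The reflections $s_\alpha$ that preserve $u$ generate a group which permutes $\pm\cA$ and fixes the orthogonal complement of $\cA$. This group is therefore finite. All its mirrors belong to the arrangement, and the locus condition holds on the remaining hyperplanes.

For such configurations Berest and Chalykh \cite{BC} construct a graded algebra of polynomials, of Krull dimension $d$ and containing $k^2$, together with pairwise commuting operators $L_p$ indexed by its homogeneous elements. The operator $L_p$ has principal symbol $p(k)$ and is homogeneous of degree $-\deg p$, and $L_{k^2}=L$.

It remains to check the subprincipal symbol $b(x,k)$ of $L_p$. From $[L,L_p]=0$ we get $k\cdot\nabla_xb=0$. So $b$ is a Killing tensor of flat space, and is polynomial in $x$. It is also homogeneous of degree $-1$ in $x$, and hence vanishes.
\end{proof}

\begin{Remark}\label{counter}
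Some restriction on the potential is needed for (ii) to imply (i). If $u$ is a polynomial, then so is every $H_n$. But for $d=2$ and $u=x_1^2x_2^2$, every differential operator $M$ commuting with $L$ is a polynomial in $L$.

To see this, note that $M$ has polynomial coefficients, by descending induction on the order and the fact about Killing tensors used above. Give $x$ weight $1$ and $\pd$ weight $2$. The top weight symbol of $M$ Poisson commutes with $h=k^2+x_1^2x_2^2$. By Ziglin's theorem \cite{Zig}, $h$ has no meromorphic first integral independent of it. Since the generic level sets of $h$ are irreducible, the symbol is a multiple of a power of $h$. Subtract the corresponding multiple of a power of $L$ and repeat.

For general analytic potentials the exact criterion is thus the one in Theorem \ref{finite}. We do not have an explicit list of all potentials that satisfy it.
\end{Remark}

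\end{document}
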